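\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mmse}{\operatorname{mmse}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Complete Monotonicity of the Fisher Information Fails\\
for Every Finite Lattice Law with More Than Two Atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

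\begin{document}
\maketitle

\begin{abstract}
Let $J(t)$ be the Fisher information of $X+\sqrt t\,Z$, with $Z$ an
independent standard Gaussian.  The Gaussian completely monotone conjecture
asserted that $(-1)^nJ^{(n)}(t)\geq0$ for every $X$.  Recent counterexamples
leave open which laws have this property.  We answer that question for all
finitely supported lattice laws: $J$ is completely monotone if and only if
$X$ has at most two atoms.  With three or more atoms, whatever their number,
spacing and weights, the normalized derivatives
$(-1)^nt^{n+1}J^{(n)}(t)/n!$ take both signs with size at least a constant
times $n^{1/4}$, at every time $t>0$.

The proof continues the minimum mean-square error to complex signal-to-noise
ratios, along a contour that passes between the zeros of the output density.
On vertical lines the result is asymptotic to an explicit Dirichlet series,
and complete monotonicity forces that series to vanish.  Its coefficients
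are alternating sums that can cancel individually.  A reduction modulo large
primes, followed by analytic continuation of the zeros, shows that they
cannot all cancel.  It follows that the conjecture fails on a dense open set
of probability measures.  For finite supports off a lattice we prove failure
under three sufficient conditions, which leave only a null set undecided.
\end{abstract}

\tableofcontents

\section{Introduction}

For a real random variable $X$ and an independent $Z\sim N(0,1)$, let $u_t$
be the density of $X+\sqrt t\,Z$.  Its Fisher information
\begin{equation}
    J(t)=\int_\R\frac{u_t'(x)^2}{u_t(x)}\dd x,\qquad t>0,
\end{equation}
is twice the time derivative of the differential entropy.  We call the law
of $X$ \emph{completely monotone} if
\begin{equation}
    a_n(t):=\frac{(-1)^nt^{n+1}}{n!}J^{(n)}(t)\geq0
    \qquad\text{for all }n\geq0\text{ and }t>0.
    \label{eq:an}
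\end{equation}
With this normalization a point mass has $a_n(t)=1$.

The signs of these derivatives have been studied since McKean
\cite{McKean1966} and Costa \cite{Costa1985}.  Cheng and Geng
\cite{ChengGeng2015} proved \eqref{eq:an} for $n\leq3$ and conjectured that
every law is completely monotone.  Further evidence came from the case
$n=4$ for log-concave laws \cite{ZhangAnantharamGeng2018} and from the
log-convexity of $J$ \cite{LedouxNairWang2021}.  McKean's Gaussian
optimality conjecture and Toscani's entropy power conjecture
\cite{Toscani2015} are stronger statements; see \cite{Wang2024}.

Gu and Sellke \cite{GuSellke2026} disproved all three conjectures with an
explicit measure for which \eqref{eq:an} fails at $n=4$.  Their argument
also shows that a log-concave counterexample exists.  Zou, Fan, Gao and Wang
disproved log-convexity in dimension two \cite{ZouHexagonal2026} and gave an
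explicit log-concave family \cite{ZouLogConcave2026}.  These are
constructions of particular laws.  They do not decide whether a given law,
such as a binomial law or a pulse-amplitude constellation with a prescribed
prior, is completely monotone.  We know of no published classification in
any natural class of laws.

We give one for laws supported on finitely many points of an arithmetic
progression, which we call \emph{finite lattice laws}.

\begin{theorem}[Classification on a lattice]
\label{thm:main}
If $X$ has a finite lattice law, then
\begin{equation}
    \text{the law of $X$ is completely monotone}
    \quad\Longleftrightarrow\quad
    X\text{ has at most two atoms}.
\end{equation}
If $X$ has three or more atoms, then for every $t>0$,
\begin{equation}
    \liminf_{n\to\infty}\frac{a_n(t)}{n^{1/4}}
    <0<
    \limsup_{n\to\infty}\frac{a_n(t)}{n^{1/4}}.
    \label{eq:oscillation}
\end{equation}
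\end{theorem}

The case of two atoms is a short Laplace transform computation, included to
show that the threshold is sharp.  The substance of the theorem is that
no choice of weights, on any larger subset of a lattice, restores the
conjectured signs.

\begin{corollary}[Gaussian mixtures]
\label{cor:mixtures}
Let $X$ have a finite lattice law with at least three atoms, and let
$v\geq0$.  Then the law of $X+\sqrt v\,Z$ violates \eqref{eq:an} for
infinitely many $n$ at every time.  This law is log-concave if $2\sqrt v$ is
at least the diameter of the support of $X$.
\end{corollary}

\begin{corollary}[Generic failure]
\label{cor:generic}
In the weak topology, the completely monotone laws form a closed nowhere
dense set of probability measures on $\R$.
\end{corollary}

The conjectures of McKean and Toscani imply \eqref{eq:an}, so they fail for
the same laws.  Off a lattice our result is not a complete classification.

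\begin{theorem}[Other finite supports]
\label{thm:nonlattice}
Let $X$ have atoms $y_0<\dots<y_k$, with $k\geq2$.  Then
\eqref{eq:oscillation} holds for every $t>0$ in each of the following cases.
\begin{enumerate}[label=(\alph*),leftmargin=2.2em]
\item Among the pairs of consecutive gaps with the smallest product, one has
ratio in $[1/2,2]$.  The weights are arbitrary.
\item The numbers $y_0,\dots,y_k$ are algebraically independent over $\Q$.
The weights are arbitrary.
\item The atoms are arbitrary, and the weights avoid a certain proper
algebraic subset of the simplex, which depends on the atoms.
\end{enumerate}
\end{theorem}

Three ingredients enter the proof.  The first is analytic.  With $s=1/t$,
the minimum mean-square error (MMSE) is a Gaussian integral whose integrand
has poles at the complex zeros of
\begin{equation}
    Q(s,z)=\E e^{zX-sX^2/2}.
    \label{eq:Q}
\end{equation}
Zhang \cite{Zhang2026} used this form of the integral and its poles to study
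$s\to0$.  We work at the other end.  When $\re s$ is large, the zeros lie
near one vertical line for each gap of the support.  Threading a contour
between them, we show that the MMSE approaches a Dirichlet series $\Psi(s)$
as $\operatorname{Im}s\to\infty$.  Only the interior atoms contribute to
$\Psi$.  Exponential expansions of the MMSE for large real $s$ appear in
\cite{LaraBenitez2026}.

The second ingredient is a consequence of positivity.  If the $a_n(t)$ have
one sign, up to an error $o(n^{1/4})$, then an oscillatory integral estimate
shows that every Fourier coefficient of $\Psi$ is zero.

The third ingredient is arithmetic, and it is what makes the result hold for
all weights.  Many terms of opposite signs share each exponent of $\Psi$,
and even the first coefficient can vanish (Example~\ref{ex:cancel}).
Reduction modulo large primes extracts from $\Psi\equiv0$ a simpler
identity, a linear relation with \emph{positive} coefficients among
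logarithms of products of zeros of $Q$.  This relation is impossible as
$s\to-\infty$.  Isolating terms by their valuation at a large prime is a
familiar device; see \cite{EssenWrightZhao2011}.  Continuing a product of
roots to study constant terms follows the one-variable argument of
Duistermaat and van der Kallen \cite{DuistermaatKallen1998}.  The passage to
$s\to-\infty$, where the two extreme atoms dominate, was used for the MMSE
identification problem by Lara Benitez \cite{LaraBenitez2026} and in the work
of Koide and of Badalov discussed there.

Section~\ref{sec:setup} sets up the integral and treats two atoms.
Section~\ref{sec:vertical} derives the Dirichlet series, and
Section~\ref{sec:signs} connects it with the signs of the derivatives.
Section~\ref{sec:lattice} proves noncancellation on a lattice.
Section~\ref{sec:completion} assembles the results and states what remains
open.

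\paragraph{Notation.}
The atoms of $X$ are $y_0<\dots<y_k$, with weights $w_0,\dots,w_k>0$.  We
write $s=\sigma+i\tau$ and use the principal square root.  For a multi-index
$\alpha$, put $|\alpha|=\sum_l\alpha_l$ and $\alpha!=\prod_l\alpha_l!$.
Constants $C$ may depend on the law of $X$ and on parameters that have been
fixed.

\section{Normalization and the heat representation}
\label{sec:setup}

Replacing $X$ by $\lambda X+\lambda'$, with $\lambda\neq0$, replaces $a_n(t)$
by $a_n(t/\lambda^2)$.  Our statements are therefore invariant under affine
maps.  In the lattice case we may assume that the $y_j$ are integers, with
$y_0=0$ and $y_k=N$.

Let $s=1/t$ and put
\begin{equation}
    g_j=w_je^{zy_j-sy_j^2/2},\qquad Q=\sum_jg_j,\qquad
    F=Q\,\partial_z^2\log Q
     =\frac1Q\sum_{j<l}(y_l-y_j)^2g_jg_l.
    \label{eq:F}
\end{equation}
Then $u_t(x)=\sqrt{s/2\pi}\,e^{-sx^2/2}Q(s,sx)$.  The conditional variance
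of $X$ given $X+\sqrt t\,Z=x$ is the value of $\partial_z^2\log Q$ at
$z=sx$.  Its mean is
\begin{equation}
    \boxed{\mmse(s)=\frac1{\sqrt{2\pi s}}\int_\R e^{-z^2/(2s)}F(s,z)\dd z.}
    \label{eq:integral}
\end{equation}
Averaging the identity $-(\log u_t)''=s-s^2\partial_z^2\log Q$ against $u_t$
gives the classical relation \cite{Brown1971,GuoShamaiVerdu2005}
\begin{equation}
    J(t)=s-s^2\mmse(s).
    \label{eq:brown}
\end{equation}
In particular $0\leq J(t)\leq1/t$.

\begin{lemma}[Analyticity at positive times]
\label{lem:analytic}
If $X$ has finite support, then $J$ is real analytic on $(0,\infty)$.
\end{lemma}

\begin{proof}
Fix $s_0>0$ and let $s$ range over a small complex neighborhood of $s_0$.
For large real $|z|$, one of $g_0,g_k$ exceeds twice the sum of the other
terms in modulus.  For bounded real $z$, the function $Q(s,z)$ stays away
from zero because $Q(s_0,z)>0$.  Hence $F$ is holomorphic in $s$ and grows
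at most exponentially in $z$, uniformly in $s$.  So \eqref{eq:integral} is
holomorphic near $s_0$.
\end{proof}

\begin{lemma}[Two atoms]
\label{lem:two}
A law with at most two atoms is completely monotone.
\end{lemma}

\begin{proof}
A point mass has $J(t)=1/t$.  Otherwise place the atoms at $\pm h$, and put
$\eta=\frac12\log(w_1/w_0)$.  Then
$F=2h^2\sqrt{w_0w_1}\,e^{-sh^2/2}\sech(hz+\eta)$.  Insert
\[
    \int_0^\infty e^{-t\lambda}\sin(h\sqrt{2\lambda})\dd\lambda
    =h\sqrt{\pi/2}\;t^{-3/2}e^{-h^2/(2t)}
\]
into \eqref{eq:integral} and \eqref{eq:brown}.  This gives
$J(t)=\int_0^\infty e^{-t\lambda}\beta(\lambda)\dd\lambda$, where
\[
    \beta(\lambda)=1-\frac{2h\sqrt{w_0w_1}}{\pi}
    \int_{z^2<2\lambda}\sin\bigl(h\sqrt{2\lambda-z^2}\bigr)
    \sech(hz+\eta)\dd z.
\]
Since $\int_\R\sech(hz+\eta)\dd z=\pi/h$, we have
$\beta\geq1-2\sqrt{w_0w_1}\geq0$.
\end{proof}

From now on $k\geq2$.

\section{The expansion along vertical lines}
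\label{sec:vertical}

\subsection{Cells and admissible indices}

Let $m_j=(y_{j-1}+y_j)/2$ for $1\leq j\leq k$, and put $m_0=-\infty$ and
$m_{k+1}=+\infty$.  The \emph{cell} of the atom $y_j$ is the closed interval
$I_j$ with endpoints $m_j$ and $m_{j+1}$.  It contains no other atom.

Fix $j$ and write $d_l=y_l-y_j$.  To a multi-index
$\alpha=(\alpha_l)_{l\neq j}$ attach the numbers
\begin{equation}
\begin{gathered}
    c=\sum_l\alpha_ld_l,\qquad
    L=\sum_l\alpha_ld_l^2,\qquad
    \gamma=y_j+c,\qquad
    \kappa=\frac{L-c^2}{2},\\
    W_j(\alpha)=w_j\prod_{l\neq j}(w_l/w_j)^{\alpha_l}.
\end{gathered}
\label{eq:indices}
\end{equation}
Call $(j,\alpha)$ \emph{admissible} if $\alpha\neq0$ and $\gamma\in I_j$.
Give it the weight $\chi=1$ if $\gamma$ is interior to $I_j$, and
$\chi=1/2$ if $\gamma$ is an endpoint.

\begin{lemma}[Admissible indices]
\label{lem:admissible}
If $(j,\alpha)$ is admissible, then $\alpha$ has nonzero entries on both
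sides of $j$.  In particular $0<j<k$ and $|\alpha|\geq2$.  Moreover
$2\kappa\geq\frac34L>0$.  At least one admissible index exists.
\end{lemma}

\begin{proof}
If all nonzero entries were on one side, then $\gamma$ would lie at or beyond
a neighboring atom, outside $I_j$.  Next, $|c|$ is at most half of a gap
adjacent to $y_j$, and some $|d_l|$ with $\alpha_l\geq1$ is at least that
gap.  Hence $c^2\leq L/4$.

For existence, let $a\leq a'$ be the gaps adjacent to $y_1$.  Choose an
integer $r\geq1$ with $|a'-ra|\leq a/2$.  Give the entry $1$ to the neighbor
at distance $a'$ and the entry $r$ to the other neighbor.  Then
$|c|\leq a/2$.
\end{proof}

Only finitely many admissible indices have $\kappa$ below a given bound.  We
may therefore define
\begin{equation}
    \boxed{
    A_\kappa=\sum_{\substack{(j,\alpha)\text{ admissible}\\
                             \text{with exponent }\kappa}}
    \chi\,(-1)^{|\alpha|}\frac{(|\alpha|-2)!}{\alpha!}\,W_j(\alpha),
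    \qquad
    \Psi(s)=\sum_{\kappa>0}2\kappa A_\kappa e^{-\kappa s}.}
    \label{eq:A}
\end{equation}
These coefficients come from expanding $F$ where one term of $Q$ dominates.

\begin{lemma}[Expansion in one cell]
\label{lem:expansion}
On the set where $\sum_{l\neq j}|g_l/g_j|\leq1/2$,
\begin{equation}
    e^{-z^2/(2s)}F(s,z)
    =\sum_{\alpha\neq0}f_{j,\alpha}\,e^{-\kappa s}e^{-(z-s\gamma)^2/(2s)}.
    \label{eq:expansion}
\end{equation}
The moduli of the terms add up to at most $C|e^{-z^2/(2s)}g_j|$.  For
$|\alpha|\geq2$,
\begin{equation}
    f_{j,\alpha}
    =2\kappa\,(-1)^{|\alpha|}\frac{(|\alpha|-2)!}{\alpha!}\,W_j(\alpha).
    \label{eq:f}
\end{equation}
\end{lemma}

\begin{proof}
Put $E=\sum_{l\neq j}g_l/g_j$, so that
$F=g_j(1+E)\,\partial_z^2\log(1+E)$.  The monomial
$\prod_l(g_l/g_j)^{\alpha_l}$ has coefficient
$(-1)^{|\alpha|-1}(|\alpha|-1)!/\alpha!$ in $\log(1+E)$, and $\partial_z^2$
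multiplies it by $c^2$.  For $|\alpha|\geq2$, its coefficient after
multiplication by $1+E$ is
\[
    (-1)^{|\alpha|}\frac{(|\alpha|-2)!}{\alpha!}
    \Bigl[\sum_l\alpha_l(c-d_l)^2-(|\alpha|-1)c^2\Bigr].
\]
The bracket equals $L-c^2=2\kappa$.  Also
\[
    g_j\prod_l(g_l/g_j)^{\alpha_l}
    =W_j(\alpha)\,e^{z\gamma-s\gamma^2/2-\kappa s}.
\]
This proves \eqref{eq:expansion} and \eqref{eq:f}.  By the multinomial
theorem, the terms with $|\alpha|=r$ have total modulus at most
$Cr^22^{-r}|e^{-z^2/(2s)}g_j|$.
\end{proof}

\subsection{A contour between the zeros}

\begin{proposition}[Vertical asymptotics]
\label{prop:vertical}
There is $\sigma_0>0$ such that $\mmse$ extends holomorphically to
$\re s>\sigma_0$, the series $\Psi$ converges absolutely there, and for each
fixed $\sigma>\sigma_0$,
\begin{equation}
    \mmse(\sigma+i\tau)-\Psi(\sigma+i\tau)\longrightarrow0
    \qquad(\tau\to+\infty).
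    \label{eq:vertical}
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: zero-free regions.}
We have
\begin{equation}
    \frac{g_l}{g_j}
    =\frac{w_l}{w_j}
     \exp\Bigl[(y_l-y_j)\Bigl(z-s\,\frac{y_j+y_l}{2}\Bigr)\Bigr].
    \label{eq:ratio}
\end{equation}
Choose $b>0$ so that $\sum_{l\neq j}(w_l/w_j)e^{-b|y_l-y_j|}\leq1/2$ for
every $j$.  By \eqref{eq:ratio}, Lemma~\ref{lem:expansion} applies throughout
the vertical strip
\[
    S_j=\{z:\ \sigma m_j+b\leq\re z\leq\sigma m_{j+1}-b\},
\]
which has nonempty interior when $\sigma$ is large.

Between $S_{j-1}$ and $S_j$ consider the horizontal \emph{bridge}
$z=sm_j+a$, where $-b\leq a\leq b$.  On it, \eqref{eq:ratio} shows that
$g_{j-1}/g_j$ is real and positive.  For $l\notin\{j-1,j\}$, the ratio
$g_l/g_j$ tends to zero as $\sigma\to\infty$, uniformly in $a$ and $\tau$.
Fix $\sigma_0$ so large that, for $\sigma>\sigma_0$, all the strips have
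nonempty interior and $|Q|\geq|g_j|/2$ on the $j$th bridge.

\emph{Step 2: continuation.}
Let $\Gamma_s$ be the polygonal path that arrives horizontally from the left
at $sm_1-b$, passes in order through
\[
    sm_1+b,\quad sm_2-b,\quad sm_2+b,\quad\dots,\quad sm_k+b,
\]
and leaves horizontally to the right.  It consists of the bridges and of one
piece in each strip.  It avoids the zeros of $Q$, and it is the real line
when $s$ is real.  The integrand of \eqref{eq:integral} decays on the two
rays because $\re(1/s)>0$.

For $s'$ close to $s$, the path $\Gamma_{s'}$ can be moved to $\Gamma_s$
without meeting a zero of $Q(s',\cdot)$.  On bounded pieces this follows
from continuity, and on the rays from the domination of $g_0$ or $g_k$.
Hence integration over $\Gamma_s$ in \eqref{eq:integral} defines a
holomorphic extension of $\mmse$.

\emph{Step 3: the bridges.}
Fix $\sigma>\sigma_0$.  At $z=sm_j+a$,
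\begin{equation}
    \bigl|e^{-z^2/(2s)}\bigr|
    =\exp\Bigl(-\frac{\sigma m_j^2}{2}-am_j-a^2\re\frac1{2s}\Bigr)\leq C,
    \label{eq:gaussian-bound}
\end{equation}
and the moduli $|g_l|$ do not depend on $\tau$.  By \eqref{eq:F}, the
integrand is bounded on the bridges.  Their contribution is
$O(|s|^{-1/2})$.

\emph{Step 4: the strips.}
Let $\Phi$ be the entire extension of the standard normal distribution
function.  We integrate \eqref{eq:expansion} term by term over the piece of
$\Gamma_s$ in $S_j$.  The term $\alpha$ contributes
\begin{equation}
    f_{j,\alpha}e^{-\kappa s}\bigl[\Phi(\zeta_+)-\Phi(\zeta_-)\bigr],
    \label{eq:term}
\end{equation}
where
\[
    \zeta_+=\sqrt s\,(m_{j+1}-\gamma)-\frac b{\sqrt s},\qquad
    \zeta_-=\sqrt s\,(m_j-\gamma)+\frac b{\sqrt s}.
\]
At an infinite end, $\Phi(\zeta_+)=1$ or $\Phi(\zeta_-)=0$.

For $\re\zeta\leq0$ we have
\[
    \Phi(\zeta)=\frac{e^{-\zeta^2/2}}{\sqrt{2\pi}}
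    \int_0^\infty e^{\zeta v-v^2/2}\dd v,
\]
and $\Phi(\zeta)=1-\Phi(-\zeta)$ for all $\zeta$.  An integration by parts
therefore gives
\begin{equation}
    \Phi(\zeta)=\mathbf 1_{\{\re\zeta>0\}}+e^{-\zeta^2/2}\rho(\zeta),
    \qquad|\rho(\zeta)|\leq\min\bigl(\tfrac12,C/|\zeta|\bigr).
    \label{eq:Phi}
\end{equation}
For fixed $\alpha$, the numbers $e^{-\zeta_\pm^2/2}$ remain bounded as
$\tau\to\infty$.  Also $\re(1/\sqrt s)=\re(\sqrt s)/|s|$.  Thus
$\Phi(\zeta_+)$ tends to $1$, $1/2$ or $0$ according as $\gamma$ is less
than, equal to or greater than $m_{j+1}$.  The same holds for $\zeta_-$ and
$m_j$.  The bracket in \eqref{eq:term} tends to $\chi$ if $(j,\alpha)$ is
admissible, and to $0$ otherwise.

It remains to dominate the terms.  Those containing $\rho$ are bounded by the
moduli of the terms of \eqref{eq:expansion} at the finite endpoints of the
piece.  By Lemma~\ref{lem:expansion} and \eqref{eq:gaussian-bound}, they have
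a summable majorant independent of $\tau$.  The difference of the indicator
functions is nonzero only for $\gamma\in I_j$, that is, for admissible
indices.  For those, $\gamma$ is bounded by Lemma~\ref{lem:admissible}.
Evaluating \eqref{eq:expansion} at $s=\sigma$ and at a real point of $S_j$
then gives
\[
    \sum_{(j,\alpha)\text{ admissible}}|f_{j,\alpha}|e^{-\kappa\sigma}<\infty.
\]
This proves absolute convergence of $\Psi$.  Dominated convergence and
\eqref{eq:f} now give \eqref{eq:vertical}.
\end{proof}

\section{Sign conditions and mean values}
\label{sec:signs}

\begin{proposition}[One sign forces vanishing]
\label{prop:signs}
Let $X$ have finite support.  If \eqref{eq:oscillation} fails for some $t>0$,
then $A_\kappa=0$ for every $\kappa$.
\end{proposition}

\begin{proof}
Fix such a $t$ and put $f(x)=tJ(t(1-x))$.  By Lemma~\ref{lem:analytic}, $f$
is real analytic on $(-\infty,1)$.  Its Taylor series at zero is
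$\sum_na_nx^n$, where $a_n=a_n(t)$, and $|f(x)|\leq1/(1-x)$.

Suppose that $\liminf n^{-1/4}a_n\geq0$.  In the other case the same argument
applies to $-f$.  The negative parts $e_n=\max(-a_n,0)$ are $o(n^{1/4})$, so
$\sum e_nx^n$ converges in the unit disc.  The series $\sum(a_n+e_n)x^n$ has
nonnegative coefficients, and its sum continues analytically along $[0,1)$.
Pringsheim's theorem says that such a series is singular at the positive
point of its circle of convergence \cite[\S7.21]{Titchmarsh1939}.  Its radius
is therefore at least one, and
\begin{equation}
    \sum_n|a_n|r^n=f(r)+2\sum_ne_nr^n=o\bigl((1-r)^{-5/4}\bigr)
    \qquad(r\uparrow1).
    \label{eq:absolute-sum}
\end{equation}

The map $s\mapsto1-1/(ts)$ takes the half-plane $\re s>1/(2t)$ into the unit
disc.  By \eqref{eq:brown} and the identity theorem, the extension in
Proposition~\ref{prop:vertical} satisfies
\begin{equation}
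    \mmse(s)=\frac1s-\frac1{ts^2}\sum_na_n\Bigl(1-\frac1{ts}\Bigr)^n
    \label{eq:mmse-series}
\end{equation}
for $\re s>\max(\sigma_0,1/(2t))$.  Fix $\sigma$ in this range and
$\kappa>0$, and consider the mean value
\[
    M_T=\frac1T\int_T^{2T}\mmse(\sigma+i\tau)\,e^{i\kappa\tau}\dd\tau.
\]
Proposition~\ref{prop:vertical} shows that
$M_T\to2\kappa A_\kappa e^{-\kappa\sigma}$ as $T\to\infty$.

On the other hand, Lemma~\ref{lem:oscillatory} gives numbers $r_T$ with
$1-r_T\asymp T^{-2}$ such that, for large $T$ and all $n$,
\[
    \Bigl|\int_T^{2T}s^{-2}\Bigl(1-\frac1{ts}\Bigr)^ne^{i\kappa\tau}\dd\tau\Bigr|
    \leq CT^{-3/2}r_T^n.
\]
Together with \eqref{eq:absolute-sum} and \eqref{eq:mmse-series}, this yields
\[
    |M_T|\leq\frac CT+CT^{-5/2}\sum_n|a_n|r_T^n=o(1).
\]
Hence $A_\kappa=0$.
\end{proof}

Everything now depends on finding one nonzero coefficient.  For some
supports the smallest exponent suffices, but not for all.

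\begin{example}[Consecutive integers]
For the support $\{0,1,\dots,k\}$, the smallest exponent is $\kappa=1$, and
$A_1=\sum_{0<j<k}w_{j-1}w_{j+1}/w_j>0$.  This covers every binomial law with
at least two trials.
\end{example}

\begin{example}[Cancellation of the first coefficient]
\label{ex:cancel}
For the support $\{0,2,8,13,17\}$, the smallest exponent is $\kappa=20$.  It
arises from $\alpha_0=2$, $\alpha_2=1$ in the cell of $y_1=2$, and from
$\alpha_2=\alpha_4=1$ in the cell of $y_3=13$.  Thus
\[
    A_{20}=\frac{w_2w_4}{w_3}-\frac{w_0^2w_2}{2w_1^2},
\]
which vanishes when $w_0^2w_3=2w_1^2w_4$.
\end{example}

\section{Noncancellation on a lattice}
\label{sec:lattice}

In this section the $y_j$ are integers with $y_0=0$ and $y_k=N$.  The weights
are arbitrary positive numbers; their sum plays no role.

For $m\geq1$ define
\begin{equation}
    B_m=\sum_{j=0}^k\ \sum_{\beta:\ c=0,\ L=m}
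    \frac{(-1)^{|\beta|-1}}{|\beta|}\,\frac{|\beta|!}{\beta!}\,W_j(\beta),
    \label{eq:B}
\end{equation}
where $c$ and $L$ are computed from $(j,\beta)$ by \eqref{eq:indices}.

\subsection{Reduction modulo large primes}

\begin{lemma}[Frobenius reduction]
\label{lem:frobenius}
Suppose that the weights are algebraic numbers and that $A_\kappa=0$ for
every $\kappa$.  Then $B_m=0$ for every $m$.
\end{lemma}

\begin{proof}
Let $K=\Q(w_0,\dots,w_k)$ and fix $m$.  Infinitely many prime ideals
$\mathfrak p$ of $K$ have a prime residue field $\mathbb F_p$
\cite[Ch.~VII, \S13]{Neukirch1999}.  Take one with $p>\max(m,N,2)$ at which
all the $w_j$ are units.  We claim that
\begin{equation}
    p\,A_{pm/2}\equiv B_m\pmod{\mathfrak p}.
    \label{eq:congruence}
\end{equation}
The lemma follows, since a nonzero element of $K$ is divisible by only
finitely many primes.

Consider an admissible $(j,\alpha)$ with $2\kappa=pm$.  The number
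$(|\alpha|-2)!/\alpha!$ is a multinomial coefficient divided by
$\alpha_l\alpha_{l'}$, for any two distinct indices with nonzero entries.
It is also a multinomial coefficient divided by $\alpha_l(\alpha_l-1)$, for
any $\alpha_l\geq2$.  So it is $p$-integral except possibly in two cases.

\emph{Case 1: one entry $\alpha_l$ is congruent to $1$ modulo $p$, and all
the others are divisible by $p$.}
Then $\gamma\equiv y_l\pmod p$.  Both numbers lie in $[0,N]$ and $p>N$, so
$\gamma=y_l$.  But $y_l\notin I_j$, so this case does not occur.

\emph{Case 2: $\alpha=p\beta$.}
Now $\gamma\equiv y_j\pmod p$, and hence $\gamma=y_j$.  Therefore $\chi=1$,
and $\beta$ has $c=0$ and $L=m$.  Conversely, every such $\beta$ gives an
admissible index $p\beta$ with $2\kappa=pm$.  Note that $|\beta|\leq m<p$.
Comparing coefficients in
$(\sum x_l)^{p|\beta|}\equiv(\sum x_l^p)^{|\beta|}\pmod p$, we obtain
\[
    p\,\frac{(p|\beta|-2)!}{(p\beta)!}
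    =\frac1{|\beta|\,(p|\beta|-1)}\,\frac{(p|\beta|)!}{(p\beta)!}
    \equiv-\frac1{|\beta|}\,\frac{|\beta|!}{\beta!}\pmod p.
\]
Moreover $(-1)^{p|\beta|}=(-1)^{|\beta|}$.  Finally
$W_j(p\beta)\equiv W_j(\beta)\pmod{\mathfrak p}$, because the residue field
is $\mathbb F_p$.

After multiplication by $p$, only the terms of Case~2 survive modulo
$\mathfrak p$, and they add up to $B_m$.  This proves \eqref{eq:congruence}.
\end{proof}

\subsection{Continuation of the zeros}

\begin{lemma}[The reduced series is nonzero]
\label{lem:roots}
If $k\geq2$ and all weights are positive, then $B_m\neq0$ for some $m$.
\end{lemma}

\begin{proof}
In the variables $q=e^{-s/2}$ and $\zeta=e^z$, the function $Q$ becomes the
polynomial
\[
    P(q,\zeta)=\sum_{l=0}^kw_lq^{y_l^2}\zeta^{y_l}.
\]
For $q\neq0$ it has $N$ nonzero roots in $\zeta$, counted with multiplicity.
They are branches of algebraic functions of $q$, and they continue
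analytically along every path that avoids a certain finite set $\mathcal E$
containing $0$.

\emph{Step 1: Jensen's formula.}
Substituting $\zeta=q^{-2y_j}\xi$ gives
\[
    \frac{P(q,\zeta)}{w_jq^{y_j^2}\zeta^{y_j}}=1+E_j(q,\xi),
    \qquad
    E_j=\sum_{l\neq j}\frac{w_l}{w_j}\,q^{(y_l-y_j)^2}\xi^{\,y_l-y_j}.
\]
For small $q$ we have $|E_j|\leq1/2$ on $|\xi|=1$.  Let $G_j(q)$ be the mean
of $\log(1+E_j)$ over that circle.  Expanding the logarithm and comparing
with \eqref{eq:B}, we find
\begin{equation}
    \sum_{m\geq1}B_mq^m=\sum_jw_jG_j(q).
    \label{eq:B-series}
\end{equation}

Take a disc $U$ close to the origin and disjoint from $\mathcal E$, and label
the roots holomorphically on $U$ as $r_1,\dots,r_N$.  By Rouch\'e's theorem,
exactly $y_j$ of them lie inside the circle $|\zeta|=|q|^{-2y_j}$, and none
lies on it.  The others form a fixed index set $O_j$ of size $N-y_j$.
Jensen's formula gives
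\begin{equation}
    \re G_j(q)=\log\frac{w_k}{w_j}+(N^2-y_j^2)\log|q|
    +\sum_{l\in O_j}\log|r_l(q)|.
    \label{eq:jensen}
\end{equation}

\emph{Step 2: growth at infinity.}
Let $H(q)$ be the sum of the right sides of \eqref{eq:jensen}, weighted by
the $w_j$.  It is harmonic on $U$.  It continues harmonically, together with
the roots, along a ray from $U$ to infinity that avoids $\mathcal E$.
As $q\to\infty$,
\[
    P(q,q^{-N}\xi)=\sum_lw_lq^{-y_l(N-y_l)}\xi^{y_l}
    \longrightarrow w_0+w_k\xi^N.
\]
Hence \emph{every} root satisfies $\log|r_l(q)|=-N\log|q|+O(1)$, however the
continuation has permuted the roots.  Since
$N^2-y_j^2-N(N-y_j)=y_j(N-y_j)$, it follows that
\begin{equation}
    H(q)=\Bigl(\sum_jw_j\,y_j(N-y_j)\Bigr)\log|q|+O(1).
    \label{eq:H}
\end{equation}
The coefficient in \eqref{eq:H} is positive because there is an interior
atom.  So $H$ is not identically zero on $U$.  By \eqref{eq:B-series}, some
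$B_m$ is nonzero.
\end{proof}

\begin{proposition}[No complete cancellation]
\label{prop:no-cancellation}
For every finite lattice law with at least three atoms, $A_\kappa\neq0$ for
some $\kappa$.
\end{proposition}

\begin{proof}
With the support fixed, each $A_\kappa$ is a Laurent polynomial in the
weights with rational coefficients.  By Hilbert's basis theorem, finitely
many of them generate the ideal generated by all of them.

Suppose that they all vanish at some positive weight vector.  A finite system
of polynomial equations and inequalities over $\Q$ that has a real solution
also has a real algebraic solution, by the Tarski--Seidenberg transfer
principle \cite[Ch.~5]{BochnakCosteRoy1998}.  Hence all the $A_\kappa$ vanish
at a vector of positive algebraic numbers.  For that vector,
Lemma~\ref{lem:frobenius} gives $B_m=0$ for all $m$.  This contradicts
Lemma~\ref{lem:roots}.
\end{proof}

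\section{Completion, consequences, and interpretation}
\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:two} treats laws with at most two atoms.  With three or more
atoms, Proposition~\ref{prop:no-cancellation} supplies a nonzero $A_\kappa$.
Proposition~\ref{prop:signs} then gives \eqref{eq:oscillation} for every
$t>0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mixtures}]
The Fisher information along the flow started from $X+\sqrt v\,Z$ is
$J(v+t)$, so the first assertion follows from \eqref{eq:oscillation}.  If the
support of $X$ has diameter $D$, every conditional variance of $X$ is at most
$D^2/4$.  Hence $(\log u_v)''\leq-1/v+D^2/(4v^2)$, which is nonpositive for
$v\geq D^2/4$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:generic}]
Fix $t>0$, and let $\varphi_t$ be the $N(0,t)$ density.  Under weak
convergence of the initial laws $\mu$, both $u_t$ and $u_t'$ converge
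pointwise.  By Cauchy--Schwarz,
\[
    \frac{u_t'(x)^2}{u_t(x)}
    \leq\frac1{t^2}\int(x-y)^2\varphi_t(x-y)\,\mu(\mathrm dy).
\]
The right side also converges pointwise, and its integral always equals
$1/t$.  The generalized dominated convergence theorem shows that $J(t)$ is
weakly continuous in $\mu$.  A finite pointwise limit of completely monotone
functions is completely monotone, so the set in question is closed.  Its
complement contains the finite lattice laws with at least three atoms, and
these are weakly dense.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonlattice}]
By Proposition~\ref{prop:signs}, it is enough to find a nonzero $A_\kappa$.

(a) Let $\kappa_*$ be the smallest product of two consecutive gaps.  Consider
an admissible index in a cell whose adjacent gaps are $a\leq a'$.  If
$|\alpha|\geq3$, then Lemma~\ref{lem:admissible} and $|c|\leq a'/2$ give
\[
    2\kappa\geq2a^2+\tfrac34a'^2\geq\sqrt6\,aa'>2\kappa_*.
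\]
So only indices with $|\alpha|=2$ contribute to $A_{\kappa_*}$, and their
terms are positive.  If $aa'=\kappa_*$ and $a'\leq2a$, the index with entry
$1$ at each neighbor is admissible and has exponent $\kappa_*$.  Thus
$A_{\kappa_*}>0$.

For the other two cases, encode $(j,\alpha)$ by the integer vector $\nu$ with
$\nu_j=1-|\alpha|$ and $\nu_l=\alpha_l$ for $l\neq j$.  Then
\[
    \sum_l\nu_l=1,\qquad W_j(\alpha)=\prod_lw_l^{\nu_l},\qquad
    2\kappa=\sum_l\nu_ly_l^2-\Bigl(\sum_l\nu_ly_l\Bigr)^2.
\]
For an admissible index, $\nu$ has at least three nonzero entries, and
$\nu_j$ is its only negative entry.  In particular $\nu$ determines
$(j,\alpha)$.

(b) Algebraic independence implies that $\kappa$ determines all products
$\nu_l\nu_{l'}$ with $l\neq l'$.  These determine $\nu$ up to sign, and
$\sum\nu_l=1$ fixes the sign.  So distinct admissible indices have distinct
exponents, and no cancellation occurs.

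(c) Distinct admissible indices give distinct monomials in the weights.  By
Lemma~\ref{lem:admissible}, some $A_\kappa$ is therefore a nonzero Laurent
polynomial.  It is homogeneous, so it does not vanish identically on the
simplex.
\end{proof}

The proof explains why the threshold is three atoms.  A gap by itself
produces the bounded oscillation seen in Lemma~\ref{lem:two}, which is just
too weak to change a sign.  An atom with a neighbor on each side produces
terms $e^{-\kappa/t}$ in the MMSE that carry no factor $\sqrt t$.  These
terms make the normalized derivatives oscillate with growing amplitude.
Equation \eqref{eq:H} shows that, on a lattice, the interior atoms cannot
cancel one another completely.

Two limitations remain.  We give no bound on the first order at which the
sign fails.  We also do not prove that some $A_\kappa$ is nonzero for
\emph{every} finitely supported law with at least three atoms off a lattice.
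By Proposition~\ref{prop:signs}, that algebraic statement would extend
Theorem~\ref{thm:main} to all finite supports.

\appendix

\section{The oscillatory integral estimate}
\label{app:oscillatory}

We use van der Corput's lemma in the following form
\cite[Ch.~VIII, \S1.2]{Stein1993}.  Let $\phi$ be real and smooth on an
interval, and let $\|\psi\|$ be the supremum of $|\psi|$ plus the total
variation of $\psi$.  Then $|\int e^{i\phi}\psi|\leq C\lambda^{-1}\|\psi\|$
if $\phi'$ is monotone and $|\phi'|\geq\lambda$.  Also
$|\int e^{i\phi}\psi|\leq C\lambda^{-1/2}\|\psi\|$ if $|\phi''|\geq\lambda$.
The constant is absolute.

\begin{lemma}[Uniform oscillatory bound]
\label{lem:oscillatory}
Fix $t,\kappa>0$ and $\sigma>1/(2t)$.  Put $s=\sigma+i\tau$,
$x(\tau)=1-1/(ts)$ and $r_T=|x(2T)|$.  Then $1-r_T\asymp T^{-2}$ and, for all
large $T$ and all $n\geq0$,
\[
    \Bigl|\int_T^{2T}s^{-2}x(\tau)^ne^{i\kappa\tau}\dd\tau\Bigr|
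    \leq CT^{-3/2}r_T^n.
\]
\end{lemma}

\begin{proof}
We have
\[
    |x(\tau)|^2=1-\frac{2\sigma t-1}{t^2(\sigma^2+\tau^2)}.
\]
This proves the assertion about $r_T$ and shows that $|x|$ increases with
$\tau$.  Hence the amplitude $\psi=s^{-2}|x|^n$ satisfies
$\|\psi\|\leq CT^{-2}r_T^n$ on $[T,2T]$.

The argument of $x$ is
\[
    \theta(\tau)=\arctan\frac\sigma\tau-\arctan\frac{\sigma-1/t}{\tau}.
\]
As $\tau\to\infty$, it satisfies $\theta'\sim-1/(t\tau^2)$ and
$\theta''\sim2/(t\tau^3)$.  Consider the phase $\phi=\kappa\tau+n\theta$ on
$[T,2T]$, with $T$ large.  If $n\leq\kappa tT^2/4$, then $\phi'$ is monotone
and $\phi'\geq\kappa/2$, so the integral is at most $C\|\psi\|$.  Otherwise
$\phi''\geq1/(CT)$, so the integral is at most $C\sqrt T\,\|\psi\|$.
\end{proof}

\section{Proof-dependency summary}

\begin{enumerate}[label=(\roman*),leftmargin=2.2em]
\item Proposition~\ref{prop:vertical} holds for every finite support.  It
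uses the expansion of Lemma~\ref{lem:expansion} and the error-function bound
\eqref{eq:Phi}.

\item Proposition~\ref{prop:signs} also holds for every finite support.  It
adds Lemma~\ref{lem:analytic}, Pringsheim's theorem and
Lemma~\ref{lem:oscillatory}.  The exponent $1/4$ comes from matching
\eqref{eq:absolute-sum} with the gain $T^{-5/2}$.

\item The lattice hypothesis enters only in Section~\ref{sec:lattice}.
Lemma~\ref{lem:frobenius} uses the existence of infinitely many primes of
degree one.  Lemma~\ref{lem:roots} uses that $Q$ is a polynomial in
$e^{-s/2}$ and $e^z$.

\item Positivity of the weights gives the sign of the coefficient in
\eqref{eq:H}.  The transfer principle in
Proposition~\ref{prop:no-cancellation} preserves that positivity while making
the weights algebraic.
\end{enumerate}

\end{document}
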